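\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Distinct distances between two curves in $\R^d$---an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baer-Erenfeld and Raz proved that two $n$-point sets, lying on two constant-degree irreducible algebraic curves in $\R^d$, determine $\Omega(n^{3/2})$ distinct distances, provided that neither curve lies in a hyperplane or in a quadric. We give a short proof which uses no Elekes--Szab\'o type theorem, no incidence bound, and no theorem from rigidity theory. Apart from cell decomposition of semialgebraic sets, it needs only calculus, linear algebra and counting. The proof also shows that it is enough for one of the two curves to avoid quadrics.
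\end{abstract}

\section{Introduction}
How few distinct distances can $n$ points in the plane determine? Erd\H os~\cite{Erd} raised this question in 1946 and observed that a square grid determines only $O(n/\sqrt{\log n})$ of them. The lower bound $\Omega(n/\log n)$ is due to Guth and Katz~\cite{GK}.

Points confined to curves usually determine many more distances. For two $n$-point sets on two lines that are neither parallel nor orthogonal, Elekes and R\'onyai~\cite{ER} proved a superlinear lower bound, as conjectured by Purdy. Elekes~\cite{El} obtained $\Omega(n^{5/4})$, and Sharir, Sheffer, and Solymosi~\cite{SSS} obtained $\Omega(n^{4/3})$. Pach and De Zeeuw~\cite{PdZ} extended the last bound to pairs of irreducible plane curves, with concentric circles as the only further exception. For a single irreducible curve in $\R^d$ that is not an algebraic helix, Charalambides~\cite{Char} proved $\Omega(n^{5/4})$ and Raz~\cite{Raz} proved $\Omega(n^{4/3})$. Solymosi and Zahl~\cite{SZ} then raised the exponent in problems of this kind to $3/2$.

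The case of two curves in $\R^d$ was treated by Baer-Erenfeld and Raz~\cite{BER}. Their proof starts from the Elekes--Szab\'o type theorem of \cite{RSZ,SZ}, which in turn rests on a Szemer\'edi--Trotter type incidence bound. To exclude the degenerate alternative of that theorem, they use the rigidity results of Asimow and Roth~\cite{AR} and of Bolker and Roth~\cite{BR}, and a classification of curves by D'Angelo and Tyson~\cite{DT}. We prove their theorem without these tools, in the following slightly stronger form. (In \cite{BER}, $\gamma_2$ is also required to lie in no quadric.)

\begin{theorem}\label{thm:main}
Let $d\ge 2$, and let $\gamma_1,\gamma_2$ be irreducible algebraic curves in $\R^d$. Suppose that neither curve lies in a hyperplane, and that $\gamma_1$ lies in no quadric. Then any two $n$-point sets $P_1\subset\gamma_1$ and $P_2\subset\gamma_2$ satisfy
\[
\bigl|\{\|p-q\| : p\in P_1,\ q\in P_2\}\bigr|=\Omega(n^{3/2}),
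\]
where the implied constant depends only on $d$, $\deg\gamma_1$ and $\deg\gamma_2$.
\end{theorem}

\paragraph{Sketch of proof.}
Let $f(x,y)$ be the squared distance between the points with parameters $x$ and $y$ on the two curves, and let $D$ be the set of values of $f$ on the given points. Each pair $a,a'$ of \emph{consecutive} parameters of points of $P_1$ defines a plane curve $y\mapsto(f(a,y),f(a',y))$ through $n$ points of $D\times D$. On a rectangle where $f_x$, $f_y$ and $(\log|f_x/f_y|)_{xy}$ do not vanish, any two of these curves meet at most once. Together they therefore contain $\Omega(n^2)$ points of $D\times D$. Since $a$ and $a'$ are consecutive, the two coordinates of such a point are typically only $O(|D|/n)$ places apart in $D$. There are $O(|D|^2/n)$ pairs that close, so $|D|=\Omega(n^{3/2})$. The assumptions on $\gamma_1,\gamma_2$ serve only to provide a suitable rectangle that contains a constant fraction of the points.

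Several of these ideas come from earlier work. The count of close pairs is that of Ruzsa, Shakan, Solymosi, and Szemer\'edi~\cite{RSSS} for sumsets, and the use of proximity to reach the exponent $3/2$ for distances is due to Solymosi and Zahl~\cite{SZ}. The auxiliary curves and the expression $(\log|f_x/f_y|)_{xy}$ go back to Elekes and R\'onyai~\cite{El,ER}; the latter is essentially the Blaschke curvature of a planar web (see Raz and Zahl~\cite{RZ}). Lemma~\ref{lem:quadric} is a hands-on version of the connection between bipartite frameworks and quadrics~\cite{BR,Wh} on which \cite{BER} is based. The step that we have not found in the literature is the combination of consecutive pairs with the one-crossing property (Lemma~\ref{lem:cross}). It is this step that removes the need for an incidence theorem.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} shows how to find the rectangle and how to count the values of a function on it. Section~\ref{sec:proof} applies this to the distance function. Section~\ref{sec:disc} comments on the method and on the role of quadrics.

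\section{Preliminaries and preparation for the proof}\label{sec:pre}

Throughout, $I$ and $J$ are nonempty open intervals, \emph{smooth} means $C^3$, and subscripts $x,y,\zeta$ denote partial derivatives.

\subsection{Semialgebraic sets}
A subset of $\R^\ell$ is \emph{semialgebraic of complexity at most $c$} if $\ell\le c$ and it is a Boolean combination of at most $c$ polynomial inequalities of degree at most $c$. The complexity of a map is that of its graph. By an \emph{arc} we mean an injective smooth semialgebraic map $\alpha:I\to\R^\ell$, or its image, such that $\alpha'$ never vanishes and each coordinate of $\alpha$ is weakly monotone. We use two textbook facts, in which all bounds depend only on the complexity of the given objects.
\begin{itemize}
\item[(S1)] Sums, products, quotients, partial derivatives and zero sets of semialgebraic functions of bounded complexity are semialgebraic of bounded complexity.
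\item[(S2)] A semialgebraic set of bounded complexity and dimension at most one is a union of $O(1)$ points and $O(1)$ arcs of bounded complexity.
\end{itemize}
Fact (S1) follows from the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR}. Fact (S2) is smooth cell decomposition \cite[Chapters 3 and 7]{vdD}, followed by cutting each one-dimensional cell into pieces on which its coordinates are monotone. The bounds are uniform because the sets of a given complexity in $\R^\ell$ are the fibers of a single semialgebraic set, which can be decomposed once and for all.

\begin{lemma}\label{lem:box}
Let $Z\subset I\times J$ be a semialgebraic set of bounded complexity with empty interior. There is an integer $k=O(1)$ with the following property. For all $A\subset I$ and $B\subset J$ with $|A|=|B|=m\ge k$, some open rectangle $I'\times J'\subset (I\times J)\setminus Z$ satisfies $|A\cap I'|=|B\cap J'|=\lfloor m/k\rfloor$.
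\end{lemma}
\begin{proof}
Since $\dim Z\le1$, by (S2) we can cover $Z$ by $N=O(1)$ points and arcs, with $N\ge 1$. Put $k=2N$. Choose disjoint open intervals $I_1<\dots<I_k$ in $I$, each containing $\lfloor m/k\rfloor$ points of $A$, and similarly $J_1<\dots<J_k$ for $B$. As an arc passes through the rectangles $I_i\times J_j$, each of the indices $i,j$ varies monotonically, and so changes at most $k-1$ times. Thus $Z$ meets at most $N(2k-1)<k^2$ of the $k^2$ rectangles.
\end{proof}

\subsection{Functions with many values on Cartesian products}
For a smooth function $f:I\times J\to\R$, at points where $f_xf_y\ne0$, put
\[
K_f=\bigl(\log|f_x/f_y|\bigr)_{xy}\qquad\text{and}\qquad \kappa=\frac{f_{xy}}{f_xf_y}.
\]
Since $(\log|f_x|)_y=\kappa f_y$ and $(\log|f_y|)_x=\kappa f_x$, we have
\begin{equation}\label{eq:K}
K_f=(\kappa f_y)_x-(\kappa f_x)_y=\kappa_xf_y-\kappa_yf_x .
\end{equation}
For $a,a'\in I$, define the plane curve
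\[
\Gamma_{a,a'}=\{(f(a,y),f(a',y)) : y\in J\}.
\]

\begin{lemma}\label{lem:cross}
Suppose that $f_x>0$, $f_y>0$ and $K_f\neq0$ throughout $I\times J$. If $a<a'\le c<c'$ are points of $I$, then $\Gamma_{a,a'}$ and $\Gamma_{c,c'}$ have at most one common point.
\end{lemma}
\begin{proof}
As $f_y>0$, the two curves are the graphs of smooth functions $\varphi$ and $\psi$, each defined on an interval. We compare their slopes at a common point.

As $f_x>0$, the map $(x,y)\mapsto(f(x,y),y)$ is a diffeomorphism onto an open set $U\subset \R^2$. Write its inverse as $(\zeta,y)\mapsto(X(\zeta,y),y)$, so that $X_\zeta=1/f_x$ and $X_y=-f_y/f_x$. On $U$ define $L(\zeta,y)=\log f_y(X(\zeta,y),y)$. The chain rule and \eqref{eq:K} give
\[
L_\zeta=\kappa,\qquad L_{\zeta y}=\kappa_y-\kappa_x\frac{f_y}{f_x}=-\frac{K_f}{f_x},
\]
with the right-hand sides evaluated at $(X(\zeta,y),y)$. Hence $L_{\zeta y}$ has the same nonzero sign everywhere on $U$.

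Let $(z,z')$ be a common point of the curves, say
\[
z=f(a,t)=f(c,s),\qquad z'=f(a',t)=f(c',s).
\]
By monotonicity, $z<z'$ and $s<t$. The rectangle $R=[z,z']\times[s,t]$ lies in $U$, by the intermediate value theorem: for $(\zeta,y)\in R$ we have
\[
f(a,y)\le f(a,t)\le\zeta\le f(c',s)\le f(c',y).
\]
The two slopes are $\varphi'(z)=f_y(a',t)/f_y(a,t)$ and $\psi'(z)=f_y(c',s)/f_y(c,s)$. Therefore
\[
\log\varphi'(z)-\log\psi'(z)=L(z',t)-L(z,t)-L(z',s)+L(z,s)=\iint_R L_{\zeta y}\,d\zeta\,dy .
\]
So the derivative of $\varphi-\psi$ has the same nonzero sign at all zeros of $\varphi-\psi$. The domain of $\varphi-\psi$ is an interval, and two successive zeros cannot be crossed in the same direction. Hence there is at most one zero.
\end{proof}

\begin{proposition}\label{prop:count}
Let $f:I\times J\to\R$ be smooth, and suppose that none of $f_x$, $f_y$, $K_f$ has a zero. Then for all $A\subset I$ and $B\subset J$ with $|A|=|B|=m$,
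\[
|f(A\times B)|\ge\tfrac14\, m^{3/2}.
\]
\end{proposition}
\begin{proof}
We may assume that $m\ge2$ and, after reflecting $x$ or $y$ if necessary, that $f_x,f_y>0$. Write $A=\{a_1<\dots<a_m\}$ and $D=f(A\times B)$. We estimate the size of
\[
E=\bigl\{(f(a_i,b),f(a_{i+1},b)) : 1\le i<m,\ b\in B\bigr\}\subset D\times D
\]
in two ways.

The index $i$ contributes $m$ distinct points of the curve $\Gamma_{a_i,a_{i+1}}$. By Lemma~\ref{lem:cross}, at most $i-1$ of them lie on the preceding curves. Hence
\[
|E|\ge m+(m-1)+\dots+2\ge m^2/2 .
\]

Define the \emph{gap} of $(z,z')\in E$ to be the positive integer $|D\cap(z,z']|$. A pair is determined by $z$ and its gap, so at most $\sqrt m\,|D|$ pairs have gap at most $\sqrt m$. For each of the $m$ elements $b\in B$, the intervals $(f(a_i,b),f(a_{i+1},b)]$ are disjoint, so at most $|D|/\sqrt m$ of them contain more than $\sqrt m$ points of $D$. Thus at most $\sqrt m\,|D|$ pairs have gap larger than $\sqrt m$. Altogether, $m^2/2\le|E|\le2\sqrt m\,|D|$.
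\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
All implied constants now depend only on $d$, $\deg\gamma_1$ and $\deg\gamma_2$, and we may assume that $n$ is large in terms of these. Each $\gamma_i$ is a one-dimensional semialgebraic set of bounded complexity. By (S2) and the pigeonhole principle, there are arcs $\alpha:I\to\gamma_1$ and $\beta:J\to\gamma_2$ of bounded complexity, and sets $A\subset I$ and $B\subset J$, with
\[
\alpha(A)\subset P_1,\qquad \beta(B)\subset P_2,\qquad |A|=|B|=\Omega(n).
\]
A polynomial with infinitely many zeros on an irreducible curve vanishes on the whole curve. So our assumptions give:
\begin{itemize}
\item[$(*)$] No nonzero polynomial of degree at most $2$ vanishes on a subarc of $\alpha$, and no subarc of $\alpha$ or $\beta$ lies in a hyperplane.
\end{itemize}
Put $f(x,y)=\|\alpha(x)-\beta(y)\|^2$, so that
\begin{equation}\label{eq:partials}
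f_x=2(\alpha(x)-\beta(y))\cdot\alpha'(x),\qquad f_y=-2(\alpha(x)-\beta(y))\cdot\beta'(y).
\end{equation}
Let $Z\subset I\times J$ be the set of points at which either $f_xf_y=0$, or $f_xf_y\ne0$ and $K_f=0$.

\begin{lemma}\label{lem:quadric}
The set $Z$ has empty interior.
\end{lemma}
\begin{proof}
Suppose that $Z$ contains an open rectangle. By \eqref{eq:partials}, if $f_x$ vanished on an open set then a subarc of $\beta$ would lie in a hyperplane, contrary to $(*)$. The same applies to $f_y$ and $\alpha$. So we can shrink the rectangle until $f_xf_y\ne0$ on it, and hence $K_f\equiv0$ on it. For the rest of this proof, $(x,y)$ ranges over this rectangle.

As $K_f\equiv 0$, the function $\log|f_x/f_y|$ is a function of $x$ plus a function of $y$. Thus $\lambda(x)f_x+\mu(y)f_y=0$ for some nowhere vanishing functions $\lambda,\mu$. With $u=\lambda\alpha'$ and $v=\mu\beta'$, this reads, by \eqref{eq:partials},
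\begin{equation}\label{eq:flex}
(\alpha(x)-\beta(y))\cdot(u(x)-v(y))=0 .
\end{equation}

By $(*)$, there are $y_0,\dots,y_d$ such that $\beta(y_0),\dots,\beta(y_d)$ are affinely independent. Translate both curves so that $\beta(y_0)=0$; then $\beta(y_1),\dots,\beta(y_d)$ form a basis of $\R^d$. Subtracting \eqref{eq:flex} at $y_0$ from \eqref{eq:flex} at $y_j$, we get
\[
\beta(y_j)\cdot u(x)=\alpha(x)\cdot(v(y_0)-v(y_j))+\beta(y_j)\cdot v(y_j),\qquad j=1,\dots,d.
\]
Hence $u(x)=M\alpha(x)+w$ for a constant matrix $M$ and a constant vector $w$.

Now \eqref{eq:flex} at $y_0$ says that the polynomial $p\mapsto p\cdot(Mp+w-v(y_0))$ vanishes on a subarc of $\alpha$. By $(*)$ it is the zero polynomial, so $p\cdot Mp=0$ for all $p\in\R^d$. It follows that
\[
\bigl(\|u\|^2\bigr)'=2\,u\cdot M\alpha'=2\lambda\,\alpha'\cdot M\alpha'=0 .
\]
So the polynomial $p\mapsto\|Mp+w\|^2$ is constant on a subarc of $\alpha$. By $(*)$ it is constant on $\R^d$, which forces $M=0$. But then $\alpha'=w/\lambda$, so the subarc lies on a line. Since $d\ge2$, this contradicts $(*)$.
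\end{proof}

By (S1) and \eqref{eq:K}, the set $Z$ is semialgebraic of bounded complexity. Lemmas~\ref{lem:quadric} and~\ref{lem:box} therefore give a rectangle $I'\times J'$ on which $f_x$, $f_y$ and $K_f$ have no zeros, and for which $|A\cap I'|=|B\cap J'|=\Omega(n)$. By Proposition~\ref{prop:count}, $f$ takes $\Omega(n^{3/2})$ values on $(A\cap I')\times(B\cap J')$. Each of these values is the squared distance between a point of $P_1$ and a point of $P_2$, and the theorem follows.\hfill$\square$

\section{Discussion}\label{sec:disc}
Section~\ref{sec:pre} makes no reference to distances. It gives an elementary proof of the bound $|f(A\times B)|=\Omega(n^{3/2})$, for $|A|=|B|=n$, for every smooth semialgebraic $f$ on a rectangle such that $f_xf_yK_f$ is defined and nonzero on a dense set. We do not recover the full results of~\cite{SZ}, which also treat sets of very different sizes and bound the number of points of an algebraic surface in a product $A\times B\times C$.

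Some assumption such as the one on quadrics is necessary. Conjecture~4.1 in the arXiv version of~\cite{BER} proposes that, among curves lying in no hyperplane, only pairs of algebraic helices can violate the bound. The following example, which is not needed for the proof above, shows that there are other exceptions. In $\C^4=\R^8$, with $\omega=e^{ix}$, let
\begin{align*}
\alpha(x)&=\bigl(\omega+\omega^2,\ 2(\omega-\omega^2),\ 2(\omega^3+\omega^4),\ \omega^3-\omega^4\bigr),\\
\beta(x)&=\bigl(2(\omega+\omega^2),\ \omega-\omega^2,\ \omega^3+\omega^4,\ 2(\omega^3-\omega^4)\bigr).
\end{align*}
Both curves are invertible linear images of $(\omega,\omega^2,\omega^3,\omega^4)$, so they are irreducible algebraic curves lying in no hyperplane. Expanding gives $\|\alpha\|^2=\|\beta\|^2=20$ and
\[
\|\alpha(x)-\beta(y)\|^2=40-8\sum_{j=1}^4\cos j(x-y).
\]
Taking $x,y\in(2\pi/n)\mathbb Z$ yields $n$ points on each curve with at most $n$ distances between the two sets. A helix has constant curvature, whereas $\alpha$ has curvature $\sqrt{2610}/210$ at $x=0$ and $\sqrt{930}/90$ at $x=\pi$. It would be interesting to describe all the exceptional pairs; see Aldape et al.~\cite{ALPSV} for results in $\R^3$.

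\end{document}
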